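# COMMUTING BIRTH-AND-DEATH PROCESSES WITHOUT POSITIVITY

Claude

*Autonomous unpublished manuscript*

A nearest neighbor Markov chain on a finite $m$-dimensional grid is a commuting birth-and-death process if its transition matrices in the $m$ coordinate directions commute. Evans, Sturmfels and Uhler parametrized these processes when all nearest neighbor transition probabilities are positive. We remove that hypothesis and give a linear test that identifies all irreducible components. We then decide every part of their conjecture on the ideal of commutation relations, whose first part was refuted by Kahle. The ideal is radical exactly for the $n\times1$, $2\times2$ and $1\times1\times1$ grids. Its minimal primes are pure toric for all grids of dimension $m$ if and only if $m\le3$. Already in dimension two, its embedded primes can fail to be pure toric and can depend on the field.

**1. Introduction.** A birth-and-death process moves along an interval of integers by unit steps, and much can be computed about it because its transition matrix is tridiagonal. Evans, Sturmfels and Uhler [4] studied a class of chains on products of intervals that retains this advantage: the transition matrix $P$ is a sum of commuting matrices, one for each direction. Their main result [4, Theorem 3.1] says that if all nearest neighbor transition probabilities are positive, then $P(u,v)=a_uW(u,v)a_v^{-1}$, where $W(u,v)$ depends only on the coordinate hyperplane that the step crosses. Vishwakarma and Kataria [10] extended this work to longer jumps, again with positive probabilities.

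Positivity excludes absorbing boundaries and all other one-way transitions. To understand such processes, the authors of [4] computed primary decompositions of the ideal $I$ of commutation relations for several small grids. Call a prime ideal *pure toric* if it is generated by unknowns and differences of monomials. Conjecture 5.3 of [4] asserts, for two-dimensional grids, that $I$ is radical, that its associated primes are pure toric, and that its decomposition does not depend on the field. Conjecture 5.9 asserts radicality in every dimension. Kahle [7] showed by computer that $I$ is not radical for the $2\times3$ grid. To our knowledge the other two assertions have remained open, except that the associated primes were shown to be pure toric for $n\times1$ grids [4, Corollary 5.7].

We use several ideas from elsewhere. Splitting a binomial variety by supports goes back to Eisenbud and Sturmfels [3], and reading a binomial ideal as a set of moves is the viewpoint of [2]. The closest precedent for our parametrization is the classification of thin representations of incidence algebras by a support and a first cohomology class, due to Iovanov and Koffi [6]. Similar commutation equations define the McKay quiver schemes of [1]. The use of binomials to simulate a machine with counters comes from Mayr and Meyer [9].

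Section 2 shows by example which parameters are missing from the positive theory. In Section 3 we parametrize all commuting processes. In Section 4 we identify the irreducible components, and we prove that the minimal primes are always pure toric and independent of the field for $m\le3$, but not for $m\ge4$. In Section 5 we determine all grids for which $I$ is radical, and we list its primes for every $n\times1$ grid. In Section 6 we disprove the two remaining assertions of Conjecture 5.3. The radicality of the $2\times2$ and $1\times1\times1$ grids is quoted from computations in [4]. Nothing else below depends on a computer.

**2. Motivation: Zeros in dimension two.** An *arc* is an ordered pair of neighboring states. A unit square carries eight arcs. We name their weights by direction ($R,L,U,D$) and by side (bottom, top, left, right), and arrange them as in [4]:

$$
\begin{pmatrix}R_b&U_l&L_t&D_r\\ R_t&U_r&L_b&D_l\end{pmatrix}.\tag{2.1}
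$$

The horizontal and vertical transition matrices commute if and only if, in every square, each horizontal column of (2.1) has zero determinant with each vertical column:

$$
R_bU_r=U_lR_t,\qquad L_bU_l=U_rL_t,\qquad D_rL_b=L_tD_l,\qquad D_lR_b=R_tD_r.\tag{2.2}
$$

As in [4], the chain may be killed, so row sums need only be at most one. Since (2.2) is homogeneous, this can be arranged by scaling, and we ignore it.

EXAMPLE 2.1 (Chessboard). Color the states of the $n\times n$ grid black and white alternately. Give arbitrary positive weights to the arcs from black to white, and weight zero to the others. Both sides of every equation in (2.2) vanish, so we obtain a commuting family of dimension $2n(n+1)$. The positive processes form a family of dimension $n^2+4n$, which is smaller once $n\ge3$.

In this example the four nonzero weights around a square have an alternating product, such as $R_bL_t/(U_lD_r)$. It can be chosen freely, and it is unchanged when $P(u,v)$ is replaced by $a_uP(u,v)a_v^{-1}$. A square on which the equations impose nothing thus behaves like a hole, and the hole carries a parameter.

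**3. Parametrization.** The $n_1\times\cdots\times n_m$ *grid* is

$$
E=\{0,\dots,n_1\}\times\cdots\times\{0,\dots,n_m\},\qquad m\ge2,\quad n_k\ge1.
$$

Let $P$ be a matrix indexed by $E$ and supported on arcs, and let $P_k$ be its part in direction $k$. A *corner* is a path $u\to v\to w$ whose two arcs are perpendicular. Its *flip* is the other path from $u$ to $w$ around the same square. The matrices $P_k$ commute if and only if every corner has the same weight as its flip, that is, (2.2) holds in every square. We then call $P$ *commuting*.

DEFINITION 3.1. A set $S$ of arcs is *admissible* if it contains the flip of every corner that it contains. We write $\langle X\rangle$ for the smallest admissible set containing a set $X$ of arcs.

For admissible $S$, let $K_S$ be the square complex with vertex set $E$, whose edges are those that carry an arc of $S$, and whose squares are those that contain a corner of $S$. An edge of $K_S$ is *two-way* if both its arcs lie in $S$, and *one-way* otherwise. A *wall* is a class of two-way edges under the equivalence relation generated by being opposite sides of a square of $K_S$.

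Let $\nu$ be the number of walls, and let $b_0,b_1$ be the Betti numbers of $K_S$. Fix integer cocycles $\theta_1,\dots,\theta_{b_1}$ whose classes form a basis of $H^1(K_S;\mathbb R)$. As usual, $\theta_j(v,u)=-\theta_j(u,v)$.

THEOREM 3.2. *A nonnegative matrix $P$ with support $S$ is commuting if and only if $S$ is admissible and*

$$
P(u,v)=a_u\,W(u,v)\,a_v^{-1}\prod_{j=1}^{b_1}z_j^{\theta_j(u,v)},\qquad (u,v)\in S,\tag{3.1}
$$

*for positive constants $a_u$, $z_j$ and $W(u,v)=W(v,u)$, where $W$ is constant on each wall and equals $1$ on one-way edges. The constants $W(u,v)$ and $z_j$ are unique, and the $a_u$ are unique up to one factor for each connected component of $K_S$. Hence the commuting nonnegative matrices with support $S$ form a cell $V_S^+$ of dimension $|E|-b_0+b_1+\nu$.*

EXAMPLE 3.3. If $S$ contains every arc, then $K_S$ is simply connected and has $n_1+\cdots+n_m$ walls, and we recover [4, Theorem 3.1]. In Example 2.1 the complex $K_S$ is the grid graph, with no walls and $b_1=n^2$.

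The proof rests on an integral statement that is also needed later. Let $\mathcal L_S\subset\mathbb Z^S$ be generated by the differences between the corners in $S$ and their flips, and put $G_S=\mathbb Z^S/\mathcal L_S$. Over any field $\mathbb K$, the commuting matrices with support $S$ are the homomorphisms $G_S\to\mathbb K^*$.

LEMMA 3.4. *For admissible $S$, we have $G_S\cong\mathbb Z^{|E|-b_0+\nu}\oplus H_1(K_S;\mathbb Z)$.*

PROOF. Consider a square of $K_S$. After a reflection, $S$ contains $R_b,U_r,U_l,R_t$. By (2.2), it contains $L_b$ if and only if it contains $L_t$, and $D_l$ if and only if it contains $D_r$. So opposite sides of the square carry parallel arcs.

Orient each one-way edge along its arc and each two-way edge in the positive coordinate direction. For a two-way edge $e$, let $\lambda_e\in\mathbb Z^S$ be the sum of its two arcs. The oriented edges and the $\lambda_e$ form a basis of $\mathbb Z^S$, so

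$$
\mathbb Z^S=C_1(K_S)\oplus\bigoplus_e\mathbb Z\lambda_e .
$$

In a square of $K_S$ we may assume, after a reflection, that the oriented edges are $R_b,R_t,U_l,U_r$. The first relation in (2.2) then gives the boundary $\partial=R_b+U_r-U_l-R_t$ of the square. The other three, when their arcs lie in $S$, give

$$
\lambda_b-\lambda_t-\partial,\qquad \lambda_b-\lambda_t+\lambda_r-\lambda_l-\partial,\qquad \lambda_l-\lambda_r+\partial .
$$

Hence $\mathcal L_S$ is generated by the group $B_1$ of boundaries and by the differences $\lambda_e-\lambda_{e'}$ with $e,e'$ in the same wall. Thus $G_S\cong C_1/B_1\oplus\mathbb Z^\nu$. Finally, $C_1/B_1$ is an extension of the free group of $0$-boundaries, of rank $|E|-b_0$, by $H_1(K_S;\mathbb Z)$. □

PROOF OF THEOREM 3.2. The support of a commuting matrix is admissible. Suppose that $S$ is admissible. By the description of $\mathcal L_S$ just obtained, $P$ is commuting if and only if $P(u,v)P(v,u)$ is constant on each wall and $\log P$, restricted to the oriented edges, is a cocycle on $K_S$.

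Formula (3.1) forces $W(u,v)=\sqrt{P(u,v)P(v,u)}$ on two-way edges, so we define $W$ in this way. Then $\log(P/W)$ is antisymmetric on two-way edges, and it defines a real cochain on $K_S$. If $W$ is constant on walls, it takes equal values on opposite sides of each square of $K_S$, so $\log W$ is a cocycle. Therefore $P$ is commuting if and only if $W$ is constant on walls and $\log(P/W)$ is a cocycle.

Every real cocycle is uniquely the sum of a combination $\sum_j(\log z_j)\theta_j$ and a coboundary $\log a_u-\log a_v$. The coboundary determines $\log a$ up to a locally constant function. □

**4. The irreducible components.** Let $\mathbb K[P]$ be the polynomial ring with one unknown for each arc. Let $I=I^{(n_1,\dots,n_m)}$ be generated by the binomials (2.2) of all squares, and put $\mathcal O=\mathbb K[P]/I$.

Suppose first that $\mathbb K$ is algebraically closed. The variety $V(I)$ is the disjoint union of the sets $V_S=\operatorname{Hom}(G_S,\mathbb K^*)$ with $S$ admissible. By Lemma 3.4, the torsion subgroup of $G_S$ is that of $H_1(K_S;\mathbb Z)$. For a character $\chi$ of this finite group, the points of $V_S$ extending $\chi$ form a translate $V_{S,\chi}$ of a torus of dimension $|E|-b_0+b_1+\nu$. It remains to decide which of these pieces lie in the closure of others.

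For admissible sets $S\subset T$, let $N(S,T)$ be the kernel of $G_S\to G_T$. Call $S$ a *face* of $T$ if some homomorphism $\omega:G_T\to\mathbb Z$ is zero on the arcs of $S$ and positive on the arcs of $T\setminus S$. Say that $T$ *absorbs* $(S,\chi)$ if $S$ is a proper face of $T$, the group $N(S,T)$ is finite, and $\chi$ is trivial on it.

THEOREM 4.1. *The irreducible components of $V(I)$ are the closures of those $V_{S,\chi}$ for which none of the sets $\langle S\cup\{e\}\rangle$, $e\notin S$, absorbs $(S,\chi)$. The same test with $\chi=1$ identifies the cells $V_S^+$ that do not lie in the Euclidean closure of another cell.*

Thus the test requires one linear program and one kernel computation for each arc outside $S$.

LEMMA 4.2. *Let $S\subset T$ be admissible. A point $P\in V_S$ lies in the closure of $V_T$ if and only if $S$ is a face of $T$ and $P$ is trivial on $N(S,T)$. The same holds for $V_S^+$, $V_T^+$ and the Euclidean closure.*

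PROOF. Suppose both conditions hold. The groups $\mathbb K^*$ and $\mathbb R_{>0}$ are divisible, so $P$ extends to a homomorphism $\widetilde P$ on $G_T$. The points $\widetilde P\varepsilon^{\omega}$ with $\varepsilon\neq0$ lie in $V_T$, and they specialize to $P$ at $\varepsilon=0$. In the real case take $\varepsilon>0$.

Conversely, a point $P$ of the closure satisfies $P^\alpha=P^\beta$ whenever $\alpha,\beta\in\mathbb N^T$ have the same class in $G_T$. Hence $P$ is trivial on $N(S,T)$. Moreover, no nonzero $\beta\in\mathbb N^{T\setminus S}$ has the class of a vector $\alpha-\alpha'$ with $\alpha,\alpha'\in\mathbb N^S$, since this would give $0=P^{\beta+\alpha'}=P^\alpha\ne0$. So the arcs of $T\setminus S$ satisfy no nontrivial nonnegative relation in $(G_T/\operatorname{im}G_S)\otimes\mathbb Q$. By Gordan's theorem of the alternative, some rational linear form on this space is positive on all of them. A multiple of it is the required $\omega$. □

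PROOF OF THEOREM 4.1. The pieces $V_{S,\chi}$ are irreducible, and those with the same support have the same dimension. So the closure of $V_{S,\chi}$ fails to be a component exactly when it lies in the closure of some $V_T$ with $T\supsetneq S$. An element of infinite order in $G_S$ is a nonconstant function on $V_{S,\chi}$. By Lemma 4.2, the containment therefore holds exactly when $T$ absorbs $(S,\chi)$.

If $T$ absorbs $(S,\chi)$ and $e\in T\setminus S$, then $T'=\langle S\cup\{e\}\rangle$ absorbs it too: the form $\omega$ pulls back to $G_{T'}$, and $N(S,T')\subset N(S,T)$. The argument for $V_S^+$ is the same, since its points are trivial on torsion. □

Now let $\mathbb K$ be arbitrary. Write $\mathfrak p_S$ for the kernel of the map $\mathbb K[P]\to\mathbb K[G_S]$ that sends each arc of $S$ to its class and every other arc to zero.

THEOREM 4.3. (i) *If $m\le3$, then every $G_S$ is torsion-free. The minimal primes of $I$ are the pure toric ideals $\mathfrak p_S$ for which $S$ passes the test of Theorem 4.1. This list does not depend on $\mathbb K$.*

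(ii) *Let $m\ge4$ and let $p$ be a prime. If $n_1,\dots,n_4$ are large enough, then over every field of characteristic different from $p$ the ideal $I$ has a minimal prime that is not pure toric. For $p\ge3$, it has more minimal primes over $\mathbb C$ than over $\mathbb Q$.*

We detect primes that are not pure toric as follows. Put $\Phi_p(X)=1+X+\cdots+X^{p-1}$.

LEMMA 4.4. *Let $p\ne\operatorname{char}\mathbb K$, and let $\mathfrak q$ be an associated prime of $I$. Suppose that a Laurent monomial $\mu$ in unknowns outside $\mathfrak q$ satisfies $\Phi_p(\mu)=0$ in the fraction field of $\mathbb K[P]/\mathfrak q$. Then $\mathfrak q$ is not pure toric. If $\mathbb K=\mathbb Q$ and $p\ge3$, then $I$ has more associated primes over $\mathbb C$ than over $\mathbb Q$, and more minimal primes if $\mathfrak q$ is minimal.*

PROOF. Consider the point whose coordinates are $0$ for the unknowns in $\mathfrak q$ and $1$ for the others. If a difference of monomials lies in $\mathfrak q$, then both monomials lie in $\mathfrak q$ or neither does, so the difference vanishes at this point. If $\mathfrak q$ were pure toric, the point would lie on $V(\mathfrak q)$, and we would get $p=\Phi_p(1)=0$.

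For $\mathbb K=\mathbb Q$ and $p\geq 3$, the fraction field contains a proper cyclotomic extension of $\mathbb Q$. Hence $\mathfrak q\,\mathbb C[P]$ is a radical ideal with at least two minimal primes. By flat base change [8, Theorem 23.2], the associated primes over $\mathbb C$ are the minimal primes of the extensions of the associated primes over $\mathbb Q$. The same is true of the minimal primes. □

PROOF OF THEOREM 4.3. (i) The complex $K_S$ lies in $\mathbb R^3\subset S^3$. The torsion of $H_1(K_S;\mathbb Z)$ is isomorphic to that of $H^2(K_S;\mathbb Z)$. By Alexander duality the latter group is $\widetilde H_0(S^3\setminus K_S;\mathbb Z)$, which is free. So $G_S$ is free by Lemma 3.4.

It follows that $\mathfrak p_S$ is prime. It is spanned by monomials and differences of monomials that do not depend on $\mathbb K$, and it is pure toric. Over $\overline{\mathbb K}$ it is the ideal of $V_S$. Theorem 4.1 gives the decomposition of $\sqrt I$ over $\overline{\mathbb K}$, and contraction gives it over $\mathbb K$. The test involves only the groups $G_S$ and the maps between them.

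(ii) The set

$$
Y_p=\{((1-|z|)z,\;z^p):z\in\mathbb C,\ |z|\le1\}\subset\mathbb R^4
$$

is a disk attached to a circle by a map of degree $p$, so $H_1(Y_p;\mathbb Z)=\mathbb Z/p$. A compact, locally contractible subset of Euclidean space is a retract of a neighborhood [5, Theorem A.7]. After a dilation, the union $Y$ of the unit lattice cubes meeting $Y_p$ lies in such a neighborhood. Hence $\mathbb Z/p$ is a summand of $H_1(Y;\mathbb Z)$.

Represent each cell of $Y$ by twice its center, and translate these lattice points into the grid. Let $S$ contain the arc from $\sigma$ to $\tau$ whenever $\tau$ is a cell of $Y$ and $\sigma$ is a facet of $\tau$. A corner in $S$ is a chain $\sigma\subset\tau\subset\rho$, and its flip replaces $\tau$ by the other facet of $\rho$ containing $\sigma$. So $S$ is admissible. Apart from isolated vertices, $K_S$ is the $2$-skeleton of the cubical subdivision of $Y$. Thus some Laurent monomial $\mu$ in the arcs of $S$ has order $p$ in $G_S$.

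Choose a point of $V_S$ over $\overline{\mathbb K}$ at which $\mu\ne1$, and a minimal prime $\mathfrak q$ of $I$ vanishing there. Then $\mathfrak q$ contains no arc of $S$, and modulo $\mathfrak q$ we have $\mu^p=1$ and $\mu\ne1$. Lemma 4.4 applies. □

EXAMPLE 4.5 (The six-dimensional cube). Represent the nonempty faces of the six-vertex triangulation of $\mathbb{RP}^2$ by their indicator vectors in $\{0,1\}^6$, and draw arcs from facets to faces as above. Then $H_1(K_S;\mathbb Z)=\mathbb Z/2$. So in characteristic different from two, every grid with $m\ge6$ has a minimal prime that is not pure toric.

**5. Radical ideals.** We now determine exactly when the radicality conjectured in [4] holds.

THEOREM 5.1. *Over any field, $I^{(n_1,\dots,n_m)}$ is radical if and only if, up to the order of the coordinates, the grid is $n\times1$ for some $n\ge1$, or $2\times2$, or $1\times1\times1$.*

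For exponent vectors, write $\alpha\equiv\beta$ if $P^\alpha$ can be turned into $P^\beta$ by repeatedly replacing a corner by its flip. We use the same symbol for the monomials. The equivalence classes form a basis of $\mathcal O$; see [2]. Let $\langle\alpha\rangle$ be the smallest admissible set containing the support of $\alpha$. It depends only on the class of $\alpha$.

LEMMA 5.2. *Let $m\le3$. Then $I$ is radical if and only if the conditions $\langle\alpha\rangle=\langle\beta\rangle=S$ and $\alpha-\beta\in\mathcal L_S$ imply $\alpha\equiv\beta$. In particular, radicality does not depend on $\mathbb K$.*

PROOF. Under these conditions, $P^\alpha-P^\beta$ vanishes on every $V_T$ over $\overline{\mathbb K}$. Indeed, the two terms are equal if $T\supset S$, and both vanish otherwise. This proves necessity.

Conversely, write a nonzero element of $\mathcal O$ as a combination of inequivalent monomials $P^\alpha$, and let $S$ be minimal among the sets $\langle\alpha\rangle$ that occur. The terms that survive in $\mathbb K[G_S]$ are those with $\langle\alpha\rangle=S$, and by hypothesis their images are distinct. So the element has nonzero image in the domain $\mathbb K[G_S]$, and it is not nilpotent. □

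PROPOSITION 5.3. *The ideal $I^{(n,1)}$ is radical for every $n$.*

PROOF. Number the vertical edges, or *rungs*, from $0$ to $n$, so that square $i$ lies between rungs $i-1$ and $i$. Given an exponent vector, let $u_i,d_i$ be the exponents of the up and down arcs on rung $i$. The *table* of square $i$ is the $2\times2$ array of exponents in the horizontal columns of (2.1). Call its first and second row sums $s_i$ and $s_i'$. Put

$$
\phi_i=u_i+\cdots+u_n,\qquad \psi_i=d_i+\cdots+d_n,\qquad x=(\phi_1,\dots,\phi_n,\psi_1,\dots,\psi_n).
$$

A flip in square $i$, or its inverse, moves one unit from the second row of the table to the first within a column, and either raises $\phi_i$ or lowers $\psi_i$ by one. So flips preserve $\phi_0$, $\psi_0$, the column sums of the tables, and the quantities $s_i-\phi_i+\psi_i$ and $s_i'+\phi_i-\psi_i$.

Fix $\alpha$ and these invariants. The numbers $u_i,d_i,s_i,s_i'$ become functions of $x$, which we call *slacks*. Each has the form $x_k-x_j+c$ or $\pm x_j+c$. The set $\Pi\subset\mathbb Z^{2n}$ on which all slacks are nonnegative is therefore closed under coordinatewise maximum and minimum.

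A *step* changes one coordinate by $\pm1$ and stays in $\Pi$. It lowers exactly two slacks, one vertical exponent and one row sum, and raises two others. Arcs counted by the two lowered slacks form a corner, whose flip realizes the step. Hence

$$
C=\{x(\gamma):\gamma\equiv\alpha\}
$$

is the set of points reachable from $x(\alpha)$ by steps. Call a coordinate *frozen* if it is constant on $C$. Call square $i$ *active* if $\phi_i$ or $\psi_i$ is not frozen. We prove three claims.

*Claim 1. The set $C$ contains every $y\in\Pi$ that agrees with $x(\alpha)$ in the frozen coordinates. In particular, $C$ is closed under maximum and minimum.*

Let $x\in C$ differ from $y$. We find a step toward $y$. Suppose that $Z=\{j:x_j<y_j\}$ is nonempty; the opposite case is symmetric. If the coordinate $j\in Z$ cannot be raised, then a slack containing $-x_j$ vanishes at $x$. As this slack is nonnegative at $y$, it has the form $x_k-x_j+c$ with $k\in Z$.

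If no coordinate in $Z$ can be raised, we obtain a cycle of slacks vanishing at $x$. Their sum is a constant function, hence zero, so they all vanish throughout $\Pi$. No step can then change a coordinate on the cycle. These coordinates are frozen, contrary to the definition of $Z$.

*Claim 2. If $\gamma\equiv\alpha$, then replacing the table of an active square by any nonnegative table with the same margins gives a vector equivalent to $\gamma$.*

Let square $i$ be active. Take a sequence of steps from $x(\gamma)$ that ends with its first change of $\phi_i$ or $\psi_i$. Realize all but the last step by flips. These do not involve the table of square $i$, and they lead to a monomial containing a vertical arc of that square. In the presence of such an arc, two flips exchange $R_tL_t$ with $R_bL_b$; for example,

$$
U_lR_tL_t\equiv U_rR_bL_t\equiv U_lR_bL_b .
$$

These exchanges connect all tables with the given margins. After making them, undo the earlier flips.

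*Claim 3. Let $S'$ be the union of the supports of all $\gamma\equiv\alpha$. Then $S'$ is admissible, and flipping a corner of $S'$ changes a coordinate that is not frozen.*

Suppose that flipping the corner raises $x_j$; if it lowers $x_j$, use the minimum below. The two slacks that count its arcs are positive at points $x$ and $x'$ of $C$, respectively. If $x_j$ were frozen, both would be positive at $\max(x,x')\in C$, and we could raise $x_j$ there. So $x_j$ is not frozen, and the square is active.

Consequently some step in $C$ raises $x_j$. After that step, the vertical arc of the flip is present, and the row containing the horizontal arc of the flip has positive sum. The column containing that arc also has positive sum, because it contains the horizontal arc of the original corner. Some table with these margins therefore uses the arc, which lies in $S'$ by Claim 2. This proves Claim 3.

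Now let $\beta$ be as in Lemma 5.2. By Claim 3, $\langle\alpha\rangle\subset S'$, and the generators of $\mathcal L_{\langle\alpha\rangle}$ change neither the frozen coordinates nor the tables of inactive squares. By Claim 1 there is $\gamma\equiv\alpha$ with $x(\gamma)=x(\beta)$. The vectors $\gamma$ and $\beta$ can differ only in the tables of active squares, and these have the same margins. Claim 2 gives $\beta\equiv\gamma\equiv\alpha$. □

For the converse we show that Kahle's nilpotent element [7] survives when the $2\times3$ grid is folded into grids of higher dimension.

PROPOSITION 5.4. *None of $I^{(2,3)}$, $I^{(2,1,1)}$ and $I^{(1,1,1,1)}$ is radical.*

PROOF. Write $xy$ for the vertex $(x,y)$ of the $2\times3$ grid, and $[v_0,\dots,v_r]$ for the monomial of a path. Put

$$
g=[01,00][10,20][21,22][23,13][03,02],\qquad h_1=[01,11,01],\qquad h_2=[02,12,02].
$$

Up to flips and sign, $f=g(h_1-h_2)$ is Kahle's element. Two flips give $[01,02]h_1\equiv[01,02]h_2$. Also

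$$
\begin{aligned}
h_1[01,00][10,20][21,22]&\equiv[01,11,10,20][10,00][21,22]\\
&\equiv[01,11,21,22][10,00][21,20]\\
&\equiv[01,02,12,22][10,00][21,20].
\end{aligned}
$$

So $gh_1$ is equivalent to a multiple of $[01,02]$. The same holds for $gh_2$, because reflecting $y\mapsto3-y$ and reversing all arcs fixes $g$ and $[01,02]$ and exchanges $h_1$ with $h_2$. Hence $f^2=g(h_1-h_2)(gh_1-gh_2)\in I^{(2,3)}$.

The graph of the $1\times1$ grid is a $4$-cycle. Reading first $y$ and then also $x$ modulo $4$ embeds the graph of the $2\times3$ grid in that of the $2\times1\times1$ grid, and the latter in the four-dimensional cube. These embeddings send squares to squares, so they induce homomorphisms of the rings $\mathcal O$. It now suffices to show that $gh_1\not\equiv gh_2$ in the four-dimensional cube, whose vertices we label by $(\mathbb Z/4)^2$.

Let $[v\Rightarrow w]$ stand for any of the six shortest paths between two vertices at distance three. Put $g'=[10,00][21,20][01,02][03,13][23,22]$. We claim that the following set of monomials is closed under flips:

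$$
\begin{array}{ll}
\text{(a)}&[01\Rightarrow20]\,[10,00][21,22][23,13][03,02],\\
\text{(b)}&[01\Rightarrow22]\,[10,00][21,20][23,13][03,02],\\
\text{(c)}&[03\Rightarrow22]\,[10,00][21,20][23,13][01,02],\\
\text{(d)}&g[01,11,01],\quad g[20,30,20],\quad g'[12,22,12],\quad g'[03,33,03].
\end{array}
$$

Each has exactly one arc leaving a vertex with $x+y$ even, and every corner contains that arc. In (a)–(c) it is the middle arc of the long path. Flipping a corner within the long path stays in the same family. Any other corner occurs where one of the four remaining arcs meets an interior vertex of the long path.

A meeting at $21$ gives a monomial belonging to both (a) and (b), and a meeting at $02$ gives one belonging to both (b) and (c). In the other family the corner lies within the long path. The only further corners are listed here.

| Family | Long path | Corner | Result of the flip |
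|---|---|---|---|
| (a) | $[01,11,10,20]$ | $[11,10,00]$ | $g[01,11,01]$ |
| (a) | $[01,00,30,20]$ | $[10,00,30]$ | $g[20,30,20]$ |
| (c) | $[03,13,12,22]$ | $[23,13,12]$ | $g'[12,22,12]$ |
| (c) | $[03,33,23,22]$ | $[33,23,13]$ | $g'[03,33,03]$ |

Each monomial in (d) has only one corner, whose flip reverses a line of this table. This proves the claim. The set contains $gh_1$. It does not contain $gh_2$, which lacks the arc $[10,00]$ and differs from the first two monomials in (d). □

PROOF OF THEOREM 5.1. The $n\times1$ grids are covered by Proposition 5.3. The ideals $I^{(2,2)}$ and $I^{(1,1,1)}$ were computed to be radical in [4, Examples 5.5 and 5.8], and by Lemma 5.2 the field used there is immaterial.

Every other grid has a subgrid listed in Proposition 5.4. The ring $\mathcal O$ of a subgrid embeds in that of the grid, since setting the other arcs to zero gives a left inverse. So the nilpotent element persists. □

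For $n\times1$ grids we can also list the primes. A *pattern* is a partition of the rungs into intervals, called *blocks*, each of which is either *full* or *labeled*. A labeled block has a letter $0$, $U$ or $D$ on each rung. We require that it contain a $0$, that each $0$ have a neighbor $0$ in the block, and that no two labeled blocks be adjacent.

The *support* of a pattern contains the following arcs. A rung in a full block carries both arcs, and a labeled rung carries no arc, the up arc or the down arc, according to its letter. A square between two blocks carries no horizontal arcs. A square inside a block carries all four if the block is full or its two letters agree. Otherwise its vertical arcs lie in one row of (2.1), and it carries the two horizontal arcs of that row.

THEOREM 5.5. *The ideal $I^{(n,1)}$ is the irredundant intersection of the primes $\mathfrak p_S$, where $S$ runs over the supports of patterns. The number $c_n$ of these primes, with $c_0=1$, satisfies*

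$$
\sum_{n\ge0}c_nt^n=\frac{1-4t+8t^2-6t^3+4t^4}{1-7t+18t^2-23t^3+16t^4-8t^5}.
$$

EXAMPLE 5.6. For $n=1,\dots,6$ the numbers are $3,11,40,139,466,1528$. The first three were found by computer in [4, Examples 5.2 and 5.4]; see [7] for further computations.

PROOF OF THEOREM 5.5. By Proposition 5.3 and Theorem 4.3, it suffices to find the components over an algebraically closed field. Let $w_i$ be the product of the two weights on rung $i$. In square $i$, the vertical columns of (2.1) have determinant $w_{i-1}-w_i$. When these columns have rank $0$, $1$ or $2$, the horizontal weights of the square range over a vector space of dimension $4$, $2$ or $0$, respectively. In particular, any deformation of the vertical weights that preserves all these ranks lifts to $V(I)$.

Let $P$ be a general point of a component. Its support cannot be enlarged by a deformation, and its horizontal weights are general in these vector spaces. Cut the grid into blocks at the squares where $w_{i-1}\ne w_i$. Blocks with $w\neq0$ are full. Blocks with $w=0$ are not adjacent to one another, and their rungs have letters $0,U,D$.

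If a letter $0$ has no neighbor $0$ in its block, give the up arc of that rung the weight $\varepsilon$. If a labeled block has no $0$, give its missing vertical arcs the weights that make $w=\varepsilon$ throughout the block. Either deformation preserves the ranks and enlarges the support, which is impossible. So $P$ has the support of a pattern.

Conversely, the support $S$ of a pattern is admissible. Choose $P\in V_S$ such that adjacent blocks have different values of $w$, and such that the horizontal columns are independent in each square labeled $00$. These are open conditions. Points of $V(I)$ near $P$ therefore have no horizontal arcs between blocks and no vertical arcs on rungs labeled $0$. At such points $w$ is constant on each block, because every square inside a block carries a horizontal arc. Hence $w=0$ on each labeled block, and the support is exactly $S$. So $V_S$ contains a nonempty open subset of $V(I)$, and its closure is a component.

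To count patterns, let $t$ mark rungs. Runs of at least two zeros are counted by $\zeta=t^2/(1-t)$, and possibly empty words in $U,D$ by $\eta=1/(1-2t)$. Labeled blocks are counted by $\Lambda=\eta^2\zeta/(1-(\eta-1)\zeta)$, and full blocks by $F=t/(1-t)$. Therefore

$$
1+\sum_{n\ge0}c_nt^{n+1}=\frac{1+\Lambda}{1-F(1+\Lambda)},
$$

which simplifies to the stated formula. □

**6. Primary decomposition and embedded components.** By Theorem 4.3, the last two assertions of [4, Conjecture 5.3] are true for the minimal primes. They are false for the embedded ones.

THEOREM 6.1. *Let $n_1\ge63$ and $n_2\ge11$. Over every field, $I^{(n_1,n_2)}$ has an embedded prime that is not pure toric. Moreover, it has more associated primes over $\mathbb C$ than over $\mathbb Q$.*

The reason is that a two-dimensional grid can simulate any system of binomials with independent coefficients. Let $\alpha_i,\beta_i\in\mathbb N^s$, for $1\le i\le r$, be nonzero vectors with total degree $\ell=\sum_i(|\alpha_i|+|\beta_i|)$, and put

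$$
A=\mathbb K[t_1^{\pm1},\dots,t_r^{\pm1}][x_1,\dots,x_s]\big/\big(x^{\alpha_i}-t_ix^{\beta_i}:1\le i\le r\big).
$$

For a set $S$ of arcs, let $\mathcal O[S^{-1}]$ be obtained by inverting their unknowns.

PROPOSITION 6.2. *For every grid containing the $(2\ell-1)\times(2s+3)$ grid, there are a set $S$ of arcs and $\mathbb K$-algebra homomorphisms*

$$
A\xrightarrow{\ \iota\ }\mathcal O[S^{-1}]\xrightarrow{\ \pi\ }A,\qquad \pi\circ\iota=\mathrm{id},
$$

*such that each $\iota(t_i)$ is a Laurent monomial in the arcs of $S$.*

PROOF. We define $\pi$ by assigning a monomial or zero to each arc. Arcs outside the given subgrid receive zero.

*Tiles.* The squares $[2i,2i+1]\times[2j,2j+1]$ are called *tiles*. They form $\ell$ columns and $s+2$ rows, the rows being numbered from $0$ upward. The *label* of a side of a tile is its pair of values $(U,D)$ or $(R,L)$. The two *signals* of $x_j$ are the labels $(x_j,1)$ and $(1,x_j)$. We use three kinds of tile, with the following matrices (2.1):

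$$
\underset{\text{crossing}}{\begin{pmatrix}R&U&L&D\\R&U&L&D\end{pmatrix}},\qquad
\underset{\text{switch}}{\begin{pmatrix}1&1&1&1\\x_j&x_j&x_j&x_j\end{pmatrix}},\qquad
\underset{\text{multiplier}}{\begin{pmatrix}1&z&1&0\\x_j&zx_j&x_j&0\end{pmatrix}}.
$$

Here $z$ is a monomial. A switch or multiplier may be *reversed* by exchanging its rows. All these matrices have rank one, so they satisfy (2.2).

Opposite sides of a crossing have equal labels. A switch has one signal of $x_j$ on its left and bottom sides, and the other signal on its right and top sides. A multiplier has left, right and top labels $(z,0)$, $(zx_j,0)$ and $(x_j,1)$. For a reversed multiplier they are $(zx_j,0)$, $(z,0)$ and $(1,x_j)$.

*Layout.* Spell out $x^{\alpha_1},x^{\beta_1},\dots,x^{\alpha_r},x^{\beta_r}$ as one word of $\ell$ letters, and assign one column to each letter.

- In row $0$, a letter of $x^{\alpha_i}$ receives a multiplier, with $z$ the product of the earlier letters of $x^{\alpha_i}$. A letter of $x^{\beta_i}$ receives a reversed multiplier, with $z$ the product of the later letters of $x^{\beta_i}$.
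- In row $j+1$, for $1\le j\le s$, place switches for $x_j$ in the columns whose letter is $x_j$, alternately reversed and not. Fill the rest with crossings that pass the current signal of $x_j$ along the row. Each column has exactly one switch in these rows. The crossings above and below it pass on its top and bottom labels.
- In row $1$, the labels arriving from above and below are signals of the letter of the column. If they agree, place a crossing with left and right labels $(1,1)$. Otherwise place the switch that matches them.

*Bridges.* Color the tiles like a chessboard. We join all vertically adjacent tiles, and all horizontally adjacent tiles outside row $1$, by *bridges*. A bridge gives the value $1$ to the two arcs leading from the black tile to the white one. All other arcs between tiles receive zero. In the square between two bridged tiles, (2.2) says that the facing labels agree.

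They do agree, except at one bridge for each $i$ in row $0$, where the labels are $(x^{\alpha_i},0)$ on the left and $(x^{\beta_i},0)$ on the right. There we change the value of one arc $\rho_i$ from $1$ to $t_i$: the bottom arc if the bridge points right, and the top arc if it points left. Then (2.2) reduces to $x^{\alpha_i}=t_ix^{\beta_i}$, which holds in $A$.

In a square between two unbridged tiles, every term of (2.2) vanishes. The same is true in a square whose vertices lie in four different tiles, because all its nonzero arcs lead from black to white. So the values define a homomorphism $\mathcal O\to A$. It extends to $\pi$ when $S$ is the set of arcs assigned $1$ or some $t_i$.

*The section.* Write $f\approx f'$ in $\mathcal O[S^{-1}]$ if $f'$ is $f$ times a Laurent monomial in arcs assigned $1$. The relations (2.2) have the following consequences.

- Parallel arcs on the two facing sides of an ordinary bridge are equivalent.
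- Parallel arcs on opposite sides of a crossing are equivalent, since each of its labels contains a $1$.
- The four arcs of a switch that have value $x_j$ are equivalent.
- In a multiplier $U_r\approx U_lR_t$, and in a reversed multiplier $U_l\approx U_rL_t$.

Let $\xi_j$ be the arc of value $x_j$ at the left end of row $j+1$. By the first three statements, $\xi_j$ is equivalent to the arc of value $x_j$ on the top side of every multiplier for $x_j$. Now read the letters of $x^{\alpha_i}$ from left to right and those of $x^{\beta_i}$ from right to left. Each reading starts at an up arc of value $1$. By the first and fourth statements, the up arcs on the two sides of the $i$th exceptional bridge are equivalent to $\xi^{\alpha_i}$ and $\xi^{\beta_i}$.

The relation in that bridge gives $\xi^{\alpha_i}=\sigma_i\rho_i\,\xi^{\beta_i}$, where $\sigma_i$ is a Laurent monomial in arcs assigned $1$. Hence $\iota(x_j)=\xi_j$ and $\iota(t_i)=\sigma_i\rho_i$ define a homomorphism with $\pi\circ\iota=\mathrm{id}$. □

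PROOF OF THEOREM 6.1. Choose $p\in\{2,3\}$ different from the characteristic, with $p=3$ in characteristic zero. Let $A$ be defined by the binomials

$$
\bar y^p(\bar x-t_1x),\qquad x^p(\bar y-t_2y),\qquad y^p(x-t_3\bar x),\qquad \bar x^p(y-t_4\bar y)
$$

in the four unknowns $x,\bar x,y,\bar y$. Here $s=4$ and $\ell=8(p+1)\le32$, so Proposition 6.2 applies to our grid.

The ring $A$ is graded by the degrees in $x,\bar x$ and in $y,\bar y$. As a module over $B=\mathbb K[t_1^{\pm1},\dots,t_4^{\pm1}]$, its part of degree $(p,p)$ has generators $e_{i,j}=x^i\bar x^{p-i}y^j\bar y^{p-j}$ for $0\le i,j\le p$. Its defining relations are

$$
e_{i,0}=t_1e_{i+1,0},\qquad e_{p,j}=t_2e_{p,j+1},\qquad e_{i+1,p}=t_3e_{i,p},\qquad e_{0,j+1}=t_4e_{0,j}
$$

for $0\le i,j<p$. They form a single cycle around the boundary of the square $[0,p]^2$, using each $t_k$ exactly $p$ times. Hence the annihilator of $e_{0,0}$ in $B$ is generated by $\tau^p-1$, where $\tau=t_1t_2t_3t_4$. So $(\tau-1)e_{0,0}$ is nonzero and is killed by $\Phi_p(\tau)$.

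Since $\iota$ is injective, $\Phi_p(\mu)$ is a zero divisor in $\mathcal O[S^{-1}]$, where $\mu=\iota(\tau)$ is a Laurent monomial in the arcs of $S$. It therefore lies in an associated prime of that ring. This prime comes from an associated prime $\mathfrak q$ of $I$ that contains no arc of $S$. By Lemma 4.4, $\mathfrak q$ is not pure toric, and the number of associated primes increases from $\mathbb Q$ to $\mathbb C$. By Theorem 4.3(i), $\mathfrak q$ is embedded. □

We have not tried to minimize the grids in Theorems 4.3(ii) and 6.1, so the following question is left open.

PROBLEM 6.3. Which are the smallest grids whose ideal has an associated prime that is not pure toric?

## REFERENCES

[1] CRAW, A., MACLAGAN, D. and THOMAS, R. R. (2007). Moduli of McKay quiver representations I: The coherent component. *Proc. London Math. Soc.* **95** 179–198.

[2] DIACONIS, P., EISENBUD, D. and STURMFELS, B. (1998). Lattice walks and primary decomposition. In *Mathematical Essays in Honor of Gian-Carlo Rota* 173–193. Birkhäuser, Boston.

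[3] EISENBUD, D. and STURMFELS, B. (1996). Binomial ideals. *Duke Math. J.* **84** 1–45.

[4] EVANS, S. N., STURMFELS, B. and UHLER, C. (2010). Commuting birth-and-death processes. *Ann. Appl. Probab.* **20** 238–266.

[5] HATCHER, A. (2002). *Algebraic Topology*. Cambridge Univ. Press, Cambridge.

[6] IOVANOV, M. C. and KOFFI, G. D. (2017). Incidence algebras and thin representation theory. arXiv:1702.03356.

[7] KAHLE, T. (2010). Decompositions of binomial ideals. *Ann. Inst. Statist. Math.* **62** 727–745.

[8] MATSUMURA, H. (1986). *Commutative Ring Theory*. Cambridge Univ. Press, Cambridge.

[9] MAYR, E. W. and MEYER, A. R. (1982). The complexity of the word problems for commutative semigroups and polynomial ideals. *Adv. Math.* **46** 305–329.

[10] VISHWAKARMA, P. and KATARIA, K. K. (2024). Generalized birth-death process on finite lattice. arXiv:2408.12379.
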